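\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\k}{\mathbf{k}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[A short proof of mirror symmetry for pairs of pants]
{A short proof of homological mirror symmetry for higher dimensional pairs of pants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
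Lekili and Polishchuk identified the wrapped Fukaya categories of the
$n$-dimensional pair-of-pants with two stops, one stop and no stops. The answers
are two categorical resolutions of the variety $x_1\cdots x_{n+1}=0$ and its
derived category. We give a short proof of their theorem from the same
symplectic foundations. On the A-side, one matching of strand diagrams computes
all morphisms and their products. On the B-side, the localization is computed by
truncating $2$-periodic resolutions. The argument also describes the fully
wrapped category over an arbitrary commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $\PP_n$ be the complement of $n+2$ generic hyperplanes in $\mathbb{CP}^n$.
Homological mirror symmetry predicts that its wrapped Fukaya category is the
derived category of
\[ R=\k[x_1,\ldots,x_k]/(x_1\cdots x_k),\qquad k=n+1. \]
Lekili and Polishchuk \cite{LP} proved this by viewing $\PP_n$ as a symmetric
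power of a punctured sphere. They add two stops, show that a set of generators
then has its endomorphism algebra in degree $0$, and remove the stops by
localization. We keep this plan and give shorter arguments for the computation
and for the localization.

The case $n=1$ shows what we are aiming at. A diameter of a disk with two holes
consists of three arcs $L_0,L_1,L_2$. Put two stops on the outer circle, one on
each side of the diameter. The middle arc never meets the stops, and its
endomorphism algebra is $R=\k[x_1,x_2]/(x_1x_2)$. The functor $\Hom(L_1,-)$
takes the three arcs to $R/(x_2)$, $R$, $R/(x_1)$. Removing the stops kills the
complexes of arcs given by the exact sequences
\[ 0\to R/(x_1)\to R\to R/(x_2)\to 0,\qquad 0\to R/(x_2)\to R\to R/(x_1)\to 0. \]
Splicing these gives arbitrarily long pieces of the free resolution of
$R/(x_1)$, so morphisms in the quotient are $\operatorname{Ext}$ groups over
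$R$. We will see that the same argument works in every dimension.

\subsection{New results}

For a nonempty interval $I\subset[1,k]$ put $x_I=\prod_{i\in I}x_i$, and set
\[ \BB^{\circ\circ}=\End_R\Bigl(\bigoplus_{I}R/(x_I)\Bigr),\qquad
   \BB^{\circ}=\End_R\Bigl(\bigoplus_{m=1}^k R/(x_{[1,m]})\Bigr). \]
Let $P_I$ be the projective module given by the summand $R/(x_I)$. In
Section~\ref{review} we recall the stop $\La=\La_1\cup\La_2$ and the Lagrangians
$K_I\subset\PP_n$. We prove the following statement, which contains the main
theorem of \cite{LP} (Theorem 5.2.1 there).

\begin{thm}\label{main}
Let $\k$ be a commutative ring and $n\ge1$. There is a unique grading structure
on $\PP_n$ in which the chords $x_1,\ldots,x_k$ around the $k$ holes have degree
$0$. For this grading there are equivalences of pre-triangulated categories over
$\k$,
\begin{align}
\WW(\PP_n,\La)&\simeq\Perf(\BB^{\circ\circ}),\label{two}\\
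\WW(\PP_n,\La_1)&\simeq\Perf(\BB^{\circ}),\label{one}\\
\WW(\PP_n)&\simeq\langle R/(x_1),\ldots,R/(x_k)\rangle\subset D(R).\label{zero}
\end{align}
The first sends $K_I$ to $P_I$. Removal of stops corresponds to restriction of
modules from $\BB^{\circ\circ}$ to $\BB^\circ$ and then to $R$. If $\k$ is
regular, the right side of \eqref{zero} is
$D^b\mathrm{Coh}(x_1\cdots x_k=0)$.
\end{thm}

In \cite{LP} the fully wrapped category is identified for regular $\k$. Apart
from dropping this hypothesis, our contribution is the proof, which has three
steps.

First, we split the Floer complexes according to the amount of winding around
each hole. In a nonzero summand some hole carries no winding. Taking that hole
as a root singles out one strand diagram, and all other diagrams cancel in
pairs. The surviving diagrams multiply by concatenation. This replaces the
classification of permutations and the induction in \cite[\S3.2]{LP}.

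Second, we identify the algebra by applying $\Hom(K,-)$, where $K=K_{[1,k]}$.
This settles signs and degrees together. We need neither the simplicial complex
that controls gradings in \cite[\S3.2]{LP} nor the case analysis of
\cite[\S5.1]{LP}.

Third, we localize without finding generators of the kernel on either side. We
do not use handleslides, resolutions of the Lagrangians near the stops,
semiorthogonal decompositions or homological smoothness.

\subsection{Relation to other works}

The theorem, the stops, the generators and the overall plan come from
\cite{LP}, though we use no lemma of that paper. Our symplectic input is part of
theirs: Auroux's generation theorem and strand model \cite{AuGGT,AuICM}, and the
stop removal theorem of Ganatra, Pardon and Shende \cite{GPS2}. We state these
results in Section~\ref{review} and do not reprove them. The paper \cite{LP}
also treats complements of more hyperplanes and abelian covers, which we do not
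discuss.

The case $n=1$ without stops goes back to \cite{AAEKO}, and Auroux proposed the
correspondence between Lagrangians and the modules $R/(x_I)$ in \cite{AuSpec}.
Other routes to the fully wrapped statement go through skeleta and microlocal
sheaves \cite{Nadler,GS,GPS3}. Lee, Li, Liu and Mak \cite{LLLM} compute the
Fukaya category of a simple polarized hyperplane arrangement, using sectorial
descent and Lagrangian surgery for generation. Manion, Marengon and Willis
\cite{MMW} compute the homology of the strand algebra over $\mathbb{F}_2$,
independently of \cite{LP}.

The grading by winding numbers is standard in bordered Floer theory
\cite{LOT,MMW}. Cancellation around a single hole appears in
\cite[Lem.~3.1.2]{LP}. Our matching extends it to the whole complex, in the
manner of algebraic discrete Morse theory \cite{Sk}. Computing morphisms in a
Verdier quotient by truncated resolutions is a familiar device for singularity
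categories \cite{Bu,Or}; see \cite{KY} for related quotients of noncommutative
resolutions.

After the review in Section~\ref{review}, we compute the Floer groups in
Section~\ref{Aside} and prove the algebraic localization statement in
Section~\ref{Bside}. Section~\ref{hms} contains the proof of Theorem~\ref{main}.

\medskip\noindent
{\it Conventions}. Fukaya categories are split-closed and pre-triangulated.
Generation allows direct summands, and $\langle\cdots\rangle$ denotes the
subcategory generated. We write $\hom$ for morphism complexes, $\Hom^\bullet$
for their cohomology and $\Hom$ for $\Hom^0$. Modules are right modules, and
regular rings are Noetherian. Intervals are nonempty subintervals of $[1,k]$
unless stated otherwise. We write $\one_I\in\Z^k$ for the indicator vector of
$I$, and $e_i=\one_{\{i\}}$.

\section{Review of Fukaya categories of symmetric products}\label{review}

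\subsection{Generators and stops}

Let $\Sigma$ be a disk with $k$ holes centered on a diameter. Number the inner
boundary circles $1,\ldots,k$ from left to right, and give the outer circle the
number $0$. The diameter meets $\Sigma$ in arcs $L_0,\ldots,L_k$, where $L_j$
joins the circles $j$ and $j+1$ modulo $k+1$. Choose points $q_1,q_2$ on the
outer circle, on opposite sides of the diameter. Label them so that, following
the boundary orientation, the end of $L_k$ reaches $q_1$ first and the end of
$L_0$ reaches $q_2$ first.

We have $\PP_n=\Sym^n(\Sigma)$, with stops
$\La_s=\{q_s\}\times\Sym^{n-1}(\Sigma)$ for $s=1,2$. A product of $n$ disjoint
arcs is a Lagrangian in $\PP_n$. Morphisms out of it are direct limits of Floer
complexes under a flow that turns the ends of the arcs along the boundary
orientation, without passing the marked points in use \cite[\S3.1]{AuICM}.

A set of $n=k-1$ of our arcs omits two of them. For $0\le a<b\le k$ we put
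\[ K_I=\prod_{j\ne a,b}L_j,\quad\text{where } I=[a+1,b],
   \qquad K=K_{[1,k]}=L_1\times\cdots\times L_{k-1}. \]

\begin{thm}[{\cite[Thm.~1]{AuICM}}]\label{generation}
Let $Z\subset\partial\Sigma$ be finite. Suppose that at least $n$ disjoint arcs,
with ends off $Z$, cut $\Sigma$ into disks that each contain at most one point
of $Z$. Then the products of $n$ of these arcs generate the Fukaya category of
$\Sym^n(\Sigma)$ with stops at $Z$.
\end{thm}

In particular, the $K_I$ generate $\WW(\PP_n,\La)$.

\begin{thm}[{\cite[Thm.~1.20]{GPS2}}]\label{removal}
Let $\mathfrak f\subset\mathfrak g$ be stops of a Liouville manifold $X$, with
$\mathfrak g\setminus\mathfrak f$ mostly Legendrian. Then
$\WW(X,\mathfrak g)\to\WW(X,\mathfrak f)$ is, up to split closure, the quotient
by the linking disks of $\mathfrak g\setminus\mathfrak f$.
\end{thm}

As in \cite{LP}, this is applied to the cores of our stops. The stop removal
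functors
\[ \WW(\PP_n,\La)\to\WW(\PP_n,\La_s)\to\WW(\PP_n) \]
act on morphisms by the natural maps of direct limits. From
Theorem~\ref{removal} we need only that their composite identifies $\WW(\PP_n)$
with the split closure of the quotient of $\WW(\PP_n,\La)$ by the kernel.

\subsection{Strand diagrams}\label{strands}

Each component of the complement of $L_0,\ldots,L_k$ contains a stop. So
\cite[Prop.~11]{AuICM} describes the full subcategory of $\WW(\PP_n,\La)$ on the
$K_I$ as a dg-category of strand diagrams. We spell out the rules.

A {\it strand} starting on $L_j$ is either {\it idle}, and then ends on $L_j$,
or it {\it moves} on an inner circle $i$ containing an end of $L_j$. In the
second case it makes $p\ge1$ half-turns. It then ends on $L_j$ if $p$ is even,
and on the other arc at $i$ if $p$ is odd. The stops prevent any motion on the
outer circle. A {\it diagram} from $K_I$ to $K_J$ has one strand starting on
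each arc of $K_I$ and one strand ending on each arc of $K_J$. The diagrams form
a homogeneous basis of $\hom(K_I,K_J)$.

The differential is a sum of contributions from the inner circles. Circle $i$
contributes only if both of its arcs belong to $K_I$ and each of their strands
is idle or moves on $i$. Let $p\le q$ be the numbers of half-turns of these two
strands, with $0$ for an idle strand. They end on different arcs, so $q-p$ is
even. The contribution is zero if $p=q$. Otherwise it is
\begin{equation}\label{diff}
(p,q)\longmapsto \pm(p+1,q-1)\pm(q-1,p+1),
\end{equation}
with a single term if $q=p+2$, and with the other strands unchanged. This is the
usual rule for resolving crossings: the two strands cross $(q-p)/2$ times, the
resolutions are $(p+t,q-t)$ for odd $t$ with $0<t<q-p$, and only the first and
the last have no double crossing.

The product of two diagrams is $\pm$ their concatenation. It is zero instead if
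a concatenated strand moves on two different circles, or if two strands cross
twice in the universal cover of a circle. A double crossing cannot occur when at
most one concatenated strand moves on each circle.

The {\it weight} of a diagram is the vector $w\in\Z_{\ge0}^k$, where $w_i$ is
the total number of half-turns on circle $i$. The differential preserves
weights, and the product adds them. We denote the weight $w$ parts by $\hom_w$
and $\Hom^\bullet_w$.

\subsection{Gradings and signs}\label{signs}

Since $c_1(\PP_n)=0$, grading structures exist, and they form a torsor over
$H^1(\PP_n;\Z)$. Changing the structure by a class $c$ changes the degree of a
chord from $K$ to itself by the pairing of $c$ with the loop that the chord
defines (see \cite{SeGr} and \cite[\S9a]{AS}). The loops in which one point
goes around one hole form a basis of $H_1(\PP_n;\Z)\simeq H_1(\Sigma;\Z)$.

Auroux works modulo $2$. In his model each nonzero structure constant counts a
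single regular polygon, and the other rigid polygons do not exist. The $K_I$ are
contractible, so the moduli spaces are oriented \cite[\S11]{SeBook}, and the
rules hold over $\k$ with a sign attached to each term. The model is used over
$\k$ in this way in \cite{LP,DJL}. We need no formula for the signs, only the
following case of the Koszul rule.

\begin{itemize}
\item[$(*)$] Let $\xi,\xi'$ be diagrams of degree $0$ from $K$ to $K$, each with
a single moving strand that makes one full turn. If these two strands start on
different arcs and move on different circles, then $\xi\xi'=\xi'\xi$.
\end{itemize}

Indeed, either product is counted by $n$ triangles in $\Sigma$, one for each
strand. The triangle of a moving strand stays near its circle and the adjacent
half of its arc, and that of an idle strand stays near the midpoint of its arc.
So they lie in disjoint subsurfaces $U_1,\ldots,U_n$. The count takes place in
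$U_1\times\cdots\times U_n\subset\PP_n$, where the linearized operator is a
direct sum. The signs are therefore those of a tensor product, in which
$\xi\otimes1$ and $1\otimes\xi'$ commute because their degrees are even.

\section{A-side}\label{Aside}

\subsection{Case of the 2-dimensional pair-of-pants}

Let $k=3$, so that $K=L_1\times L_2$, and consider endomorphisms of weight
$4e_2$. There are five diagrams $(p,q)$ with $p+q=4$, where $p$ refers to the
strand from $L_1$. The four with $q\ge1$ span a subcomplex. By \eqref{diff},
\[ \partial(0,4)=\pm(3,1)\pm(1,3),\qquad \partial(1,3)=\pm(2,2), \]
so this subcomplex is acyclic whatever the signs are. Thus the cohomology has
rank one and is detected by the coefficient of $(4,0)$. We now carry out the
same cancellation in general.

\subsection{General $n$}\label{general}

\begin{definition}
A vector $w\in\Z_{\ge0}^k$ is {\it admissible} for a pair of intervals $(I,J)$
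if $w\equiv\one_I-\one_J \pmod 2$ and $w_l=0$ for some $l\in I$. Any such $l$ is
called a {\it root} of $w$. By the parity condition, a root lies in $I\cap J$.
\end{definition}

\begin{lem}\label{admissible}
The weight of a diagram from $K_I$ to $K_J$ is admissible.
\end{lem}

\begin{proof}
A strand passes between $\{L_0,\ldots,L_{i-1}\}$ and $\{L_i,\ldots,L_k\}$
exactly when it makes an odd number of half-turns on circle $i$. So $w_i$ is
congruent modulo $2$ to the change in the number of occupied arcs among
$L_0,\ldots,L_{i-1}$. For $I=[a+1,b]$, this list contains exactly one of the
omitted arcs $L_a,L_b$ if and only if $i\in I$, and likewise for $J$. This gives
the parity condition.

A strand moving on a circle of $I$ starts on one of the $|I|-1$ arcs
$L_{a+1},\ldots,L_{b-1}$. So some circle of $I$ carries no moving strand.
\end{proof}

Regard the circles as the vertices, and the arcs $L_j$ as the edges, of a cycle.
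The arcs of $K_I$ form two paths, with vertex sets $I$ and $[0,k]\setminus I$.
Given $l\in I$, root the first path at $l$ and the second at $0$. For $i\ne0,l$,
let $A_i^I$ be the edge leading from $i$ towards its root, and call its other
end the {\it parent} of $i$. The $A_i^I$ list each arc of $K_I$ once. Of the two
arcs at circle $i$,
\begin{equation}\label{side}
\text{$A_i^I$ is the one on the side of $l$ if $i\in I$, and the other one if
$i\notin I$.}
\end{equation}
Here sides refer to the left-to-right order of the holes.

Let $w$ be admissible for $(I,J)$, with root $l$. For each $i\ne0,l$, take the
strand that starts on $A_i^I$ and makes $w_i$ half-turns on circle $i$. It ends
on $A_i^J$, because by \eqref{side} we have $A_i^I\ne A_i^J$ exactly when $w_i$
is odd. These strands therefore form a diagram $D_l^w$ from $K_I$ to $K_J$.

\begin{thm}\label{A-thm}
(i) If $w$ is not admissible for $(I,J)$, then $\hom_w(K_I,K_J)=0$. If $w$ is
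admissible with root $l$, then taking the coefficient of $D_l^w$ is a
quasi-isomorphism
\[ \hom_w(K_I,K_J)\to\k\cdot D_l^w. \]
So $\Hom^\bullet_w(K_I,K_J)$ is free of rank one and lies in a single degree.

\noindent
(ii) Let $w$, $w'$ and $w+w'$ be admissible for $(I,I')$, $(I',I'')$ and
$(I,I'')$. Then the product of generators of weights $w$ and $w'$ is a generator
of weight $w+w'$.

\noindent
(iii) Let $x_i$ be a generator of $\Hom^\bullet_{2e_i}(K,K)$. There is a unique
grading structure with $\deg x_i=0$ for all $i$, and for this structure
$\Hom^\bullet(K,K)=R$.
\end{thm}

\begin{proof}
(i) The first claim is Lemma~\ref{admissible}. For the second, write
$A_j=A_j^I$. Call the strand starting on $A_j$ {\it stray} if it moves on the
parent of $j$. For a diagram $D$ of weight $w$, let $\Phi(D)$ be the set of $j$
whose strand is stray. The only diagram with $\Phi=\emptyset$ is $D_l^w$. In
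each term of \eqref{diff} both strands move, so the differential can only
enlarge $\Phi$. Hence the diagrams with $\Phi\ne\emptyset$ span a subcomplex
$C$, and we have to show that $C$ is acyclic.

For each nonempty set $\Phi$ that occurs, fix $j\in\Phi$ at minimal distance
from its root, and let $i$ be the parent of $j$. No strand moves on the circles
$0$ and $l$, so $i\ne0,l$. By minimality, $i\notin\Phi$. Thus the two arcs at
circle $i$ are $A_i$ and $A_j$. In any diagram $D$ with $\Phi(D)=\Phi$, the
strand from $A_i$ makes $p\ge0$ half-turns on $i$, and is idle if $p=0$. The
strand from $A_j$ makes $q\ge1$ half-turns on $i$. The two strands end on $A_i$
and $A_j$ in some order, so $p+q=w_i$ is even. If we replace $(p,q)$ by any pair
$(p',q')$ with $p'\ge0$, $q'\ge1$ and the same sum, we get another diagram from
$K_I$ to $K_J$ with the same weight and the same $\Phi$.

Write $C=U\oplus V$, where $U$ is spanned by the diagrams with $p<q$ and $V$ by
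those with $p\ge q$. The replacement
\[ (p,q)\longmapsto(q-1,p+1) \]
is a bijection $D\mapsto D^*$ from the basis of $U$ to the basis of $V$. For a
diagram $D\in U$ we have
\[ \partial D=\pm D^*+(\text{diagrams in }U)+(\text{diagrams with larger }\Phi). \]
Indeed, circle $i$ contributes $\pm D^*$ and, if $q>p+2$, the diagram
$(p+1,q-1)$, which lies in $U$. A term from another circle either enlarges
$\Phi$ or leaves $(p,q)$ unchanged.

Order the diagrams by $|\Phi|$. The $V$-component of $\partial|_U$ is then a
finite triangular matrix with diagonal entries $\pm1$, so it is invertible.
Therefore $\partial$ is injective on $U$ and $C=U\oplus\partial U$, which shows
that $C$ is acyclic.

(ii) Let $l$ be a root of $w+w'$. Then $w_l=w'_l=0$, so $l$ is a root of $w$ and
of $w'$. We have $D_l^{w'}D_l^w=\pm D_l^{w+w'}$, since only one concatenated
strand can move on each circle. No other pair of diagrams of weights $w,w'$ has
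this concatenation, because the factors are recovered by cutting the strand on
each circle $i$ after $w_i$ half-turns. So the coefficient of $D_l^{w+w'}$ in a
product is $\pm$ the product of the coefficients of $D_l^w$ and $D_l^{w'}$. Now
apply (i).

(iii) Parts (i) and (ii) hold for every grading structure. The degree of $x_i$
is that of $D_l^{2e_i}$ for any $l\ne i$, and this chord goes once around the
hole $i$. By Section~\ref{signs}, exactly one grading structure makes all these
degrees zero.

Let $i\ne j$. If $k=2$, then $2e_i+2e_j$ is not admissible, so
$x_ix_j=x_jx_i=0$. If $k\ge3$, choose $l\ne i,j$. The diagrams $D_l^{2e_i}$ and
$D_l^{2e_j}$ commute by $(*)$. By the proof of (ii), $x_ix_j$ and $x_jx_i$ have
the same coefficient of $D_l^{2e_i+2e_j}$, so they are equal by (i). Finally,
the admissible weights for endomorphisms of $K$ are the vectors $2c$ with some
$c_l=0$. By (i) and (ii), the corresponding monomials $x^c$ form a basis of
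$\Hom^\bullet(K,K)$, and $x_1\cdots x_k=0$.
\end{proof}

From now on we use the grading structure of (iii).

\subsection{Removing stops}

Put $G_1=\bigoplus_{m=1}^kK_{[1,m]}$ and $G_2=\bigoplus_{m=1}^kK_{[m,k]}$.

\begin{lem}\label{stops}
(i) For $s=1,2$, the object $G_s$ generates $\WW(\PP_n,\La_s)$, and the functor
$\WW(\PP_n,\La)\to\WW(\PP_n,\La_s)$ preserves $\hom(G_s,-)$ up to
quasi-isomorphism.

\noindent
(ii) The object $G_1$ generates $\WW(\PP_n)$, and all the stop removal functors
preserve $\hom(K,-)$ up to quasi-isomorphism.
\end{lem}

\begin{proof}
The arcs $L_1,\ldots,L_k$ cut $\Sigma$ into one disk, and their $n$-fold
products are the $K_{[1,m]}$. So Theorem~\ref{generation} gives both generation
statements for $G_1$. The only end of these arcs on the outer circle is that of
$L_k$. It flows towards $q_1$ and never approaches $q_2$. Hence the direct
system computing $\hom(G_1,-)$ is the same with or without the stop at $q_2$.
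The case of $G_2$ is symmetric. The arcs of $K$ have no end on the outer circle,
so their wrapping is independent of both stops.
\end{proof}

\section{B-side}\label{Bside}

\subsection{The two resolutions}

A homomorphism $R/(x_I)\to R/(x_J)$ is multiplication by an element of $R/(x_J)$
killed by $x_I$. Therefore
\begin{equation}\label{basis}
\Hom_R(R/(x_I),R/(x_J))=\bigoplus_{x_{J\setminus I}\mid x^c,\ \ x_J\nmid x^c}
\k\cdot x^c .
\end{equation}
Give the basis element $x^c$ the weight $w=2c+\one_I-\one_J$. The first
condition on $c$ says that $w\ge0$. Given the first, the second says that
$w_l=0$ for some $l\in I\cap J$. So {\it the basis \eqref{basis} is indexed by
the admissible weights for $(I,J)$}.

Weights add under composition, and admissibility is symmetric in $I$ and $J$.
Exchanging $I$ and $J$ while keeping the weight is thus an anti-automorphism of
$\BB^{\circ\circ}$ that fixes the idempotents. It identifies our right modules
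with the left modules used in \cite{LP}.

We have $\Hom(P_I,P_J)=\Hom_R(R/(x_I),R/(x_J))$. Write $P=P_{[1,k]}$. The
restriction functors from $\BB^{\circ\circ}$ to $\BB^\circ$, and from either
algebra to $R$, are $\hom(\bigoplus_mP_{[1,m]},-)$ and $\hom(P,-)$. Let
\[ r=\hom(P,-):\Perf(\BB^{\circ\circ})\to D(R), \]
so that $r(P_I)=R/(x_I)$.

For $1\le m<k$, put $I=[1,m]$ and $J=[m+1,k]$. The exact sequence
\begin{equation}\label{ses}
0\to R/(x_I)\xrightarrow{x_J}R\xrightarrow{1}R/(x_J)\to0
\end{equation}
and the one with $I$ and $J$ exchanged define complexes
\[ C_m^+=[P_I\to P\to P_J],\qquad C_m^-=[P_J\to P\to P_I]. \]

\begin{lem}\label{orth}
For all $t\in[1,k]$, the complexes $\hom(P_{[1,t]},C_m^+)$ and
$\hom(P_{[t,k]},C_m^-)$ are acyclic.
\end{lem}

\begin{proof}
The first complex is the result of applying $\Hom_R(R/(x_{[1,t]}),-)$ to
\eqref{ses}, so only surjectivity on the right has to be checked. By
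\eqref{basis}, the last term is zero if $t\le m$. If $t>m$, the last two terms
are both generated by $x_{[t+1,k]}$ (read as $1$ for $t=k$). For the second
complex, reverse the order of the variables.
\end{proof}

\subsection{Localization on the B-side}

\begin{thm}\label{B-thm}
Let $\DD\subset\Perf(\BB^{\circ\circ})$ be a thick subcategory that contains all
$C_m^\pm$ and satisfies $r(\DD)=0$. Then for $X=P_{[1,m]}$, $1\le m\le k$, and
every $Y\in\Perf(\BB^{\circ\circ})$, the map
\[ r:\Hom_{\Perf(\BB^{\circ\circ})/\DD}(X,Y)\to\Hom_{D(R)}(rX,rY) \]
is bijective.
\end{thm}

\begin{proof}
We first construct morphisms $\epsilon_N:X_N\to X$ in $\Perf(\BB^{\circ\circ})$,
with cones in $\DD$, such that for each fixed $Y$
\begin{equation}\label{approx}
r:\Hom(X_N,Y)\to\Hom_{D(R)}(rX_N,rY)\quad\text{is bijective for }N\gg0.
\end{equation}
Since $rP=R$ and $r=\hom(P,-)$, the functor $r$ is bijective on morphisms out of
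any bounded complex of copies of $P$. So for $m=k$ we can take $X_N=P$.

For $m<k$, let $I=[1,m]$, $J=[m+1,k]$ and
\[ X_N=[\,X\xrightarrow{x_J}P\xrightarrow{x_I}P\xrightarrow{x_J}\cdots
   \xrightarrow{x_I}P\,], \]
with $2N$ copies of $P$, placed in degrees $-2N,\ldots,0$. Let $\epsilon_N$ be
given by the map $1:P\to X$. Its cone is obtained by splicing the complexes
$C_m^+$ and $C_m^-$ alternately. A splice of two complexes is homotopy
equivalent to the cone of a map between their shifts, so the cone of
$\epsilon_N$ lies in $\DD$.

The copies of $P$ form a subcomplex $F_N\subset X_N$ with quotient $X[2N]$. For
$j\gg0$ we have $\Hom(X[j],Y)=0$ and $\Hom_{D(R)}(rX[j],rY)=0$, since $Y$ is
bounded and $X$, $rX$ are modules. So for $N\gg0$ we may replace $X_N$ by $F_N$
on both sides of \eqref{approx}. This proves \eqref{approx}.

Now $\epsilon_N$ is invertible in the quotient and $r(\epsilon_N)$ is invertible
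in $D(R)$. Surjectivity therefore follows from \eqref{approx}. For injectivity,
write a morphism of the quotient as $s^{-1}g$, where $g:X\to Y'$ and
$s:Y\to Y'$ has its cone in $\DD$. If $r$ kills this morphism, then
$r(g\epsilon_N)=0$. By \eqref{approx} for $Y'$, we get $g\epsilon_N=0$ for
$N\gg0$. Hence $g$ vanishes in the quotient.
\end{proof}

\begin{lem}\label{regular}
The modules $R/(x_{[1,m]})$, $1\le m\le k$, generate the subcategory
$\langle R/(x_1),\ldots,R/(x_k)\rangle$ of $D(R)$. If $\k$ is regular, this
subcategory is the bounded derived category of finitely generated $R$-modules.
\end{lem}

\begin{proof}
The first claim follows from the exact sequences
\[ 0\to R/(x_m)\to R/(x_{[1,m]})\to R/(x_{[1,m-1]})\to0,\qquad 2\le m\le k. \]
For the second, filter a finitely generated module $M$ by
$M\supset x_1M\supset x_1x_2M\supset\cdots\supset0$. The $i$th quotient is a
finitely generated module over $R/(x_i)$, which is a polynomial ring over $\k$
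and hence regular. So this quotient has a finite resolution by finitely
generated projective $R/(x_i)$-modules, and it lies in $\langle R/(x_i)\rangle$.
\end{proof}

\section{Homological mirror symmetry}\label{hms}

\subsection{Isomorphism of algebras}

\begin{prop}\label{iso}
For suitable gradings of the $K_I$, all the groups $\Hom^\bullet(K_I,K_J)$ lie
in degree $0$. The functor $\Hom(K,-)$ takes $K_I$ to $R/(x_I)$ and induces an
isomorphism of algebras
\[ \bigoplus_{I,J}\Hom(K_I,K_J)\simeq\BB^{\circ\circ}. \]
\end{prop}

\begin{proof}
Put $\one=\one_{[1,k]}$. Let $g_I\in\Hom^\bullet(K,K_I)$ be a generator of
weight $\one-\one_I$, and grade $K_I$ so that $\deg g_I=0$. The admissible
weights for $([1,k],I)$ are the vectors $2c+\one-\one_I$ with $x_I\nmid x^c$. By
Theorem~\ref{A-thm}, the element $g_Ix^c$ generates the part of this weight if
$x_I\nmid x^c$, and is zero otherwise. So $\Hom^\bullet(K,K_I)$ is the module
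$R/(x_I)$, generated by $g_I$ and placed in degree $0$.

Let $w=2c+\one_I-\one_J$ be admissible for $(I,J)$, and let $f$ generate
$\Hom^\bullet_w(K_I,K_J)$. The weight of $fg_I$ is $2c+\one-\one_J$, which is
admissible because $x_J\nmid x^c$. By Theorem~\ref{A-thm}(ii), $fg_I$ is a unit
multiple of $g_Jx^c$. This forces $\deg f=0$. It also shows that $\Hom(K,-)$
takes our basis of $\Hom(K_I,K_J)$ to the basis \eqref{basis}, up to units.
\end{proof}

\subsection{Equivalences of categories}

\begin{proof}[Proof of Theorem~\ref{main}]
The statement about the grading structure is Theorem~\ref{A-thm}(iii).

{\it Two stops}. A dg-category with cohomology in degree $0$ is quasi-isomorphic
to its cohomology, by truncation. The $K_I$ generate $\WW(\PP_n,\La)$, so by
Proposition~\ref{iso} the functor $\hom(\bigoplus_IK_I,-)$ is an equivalence
\eqref{two}. It sends $K_I$ to $P_I$. We use it to identify the two categories.

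{\it One stop}. By Lemma~\ref{stops}(i), the object $G_1$ generates
$\WW(\PP_n,\La_1)$, and its endomorphism algebra there is still $\BB^\circ$. So
$\hom(G_1,-)$ is an equivalence \eqref{one}. By the same lemma, removing $\La_2$
corresponds to the restriction functor $\hom(\bigoplus_mP_{[1,m]},-)$. By
Lemma~\ref{orth}, removing $\La_2$ therefore kills every $C_m^+$. The same
argument with $G_2$ shows that removing $\La_1$ kills every $C_m^-$.

{\it No stops}. By Lemma~\ref{stops}(ii), we have a functor
$\hom(K,-):\WW(\PP_n)\to D(R)$, and its composite with either stop removal
functor is restriction to $R$. Let $\DD$ be the kernel of
$\WW(\PP_n,\La)\to\WW(\PP_n)$. Then $r(\DD)=0$, and $\DD$ contains all $C_m^\pm$
by the previous paragraph. By Theorem~\ref{removal}, $\WW(\PP_n)$ is the split
closure of $\Perf(\BB^{\circ\circ})/\DD$. By Theorem~\ref{B-thm}, the functor
$\hom(K,-)$ is bijective on morphisms of all degrees between the objects
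$K_{[1,m]}$. These objects generate $\WW(\PP_n)$, so the functor is an
equivalence onto the subcategory generated by the modules $R/(x_{[1,m]})$.
Lemma~\ref{regular} now gives \eqref{zero} and the assertion for regular $\k$.
\end{proof}

\end{document}
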